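\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\rg}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prps}[defn]{Proposition}
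\newtheorem{lemma}[defn]{Lemma}
\numberwithin{equation}{section}

\title{Geometric realisation of Calabi--Yau algebras and their twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Calabi--Yau version of Orlov's geometric realisation theorem. Let
$\Lambda$ be a connected graded symmetric algebra or, more generally, a
positively weighted cyclic $A_\infty$-algebra. We show that if $\Lambda$
satisfies a parity condition, then every sufficiently large even regrading of
it is the derived endomorphism algebra of a compactly supported complex on a
smooth variety with trivial canonical bundle. It follows that every periodic
twist of such an algebra occurs as an autoequivalence of a smooth projective
variety. We give two families of examples. The first are $\PP^n[k]$-objects on
projective Calabi--Yau manifolds, which exist if and only if $k(n+1)$ is even.
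The second are rigid objects with noncommutative $\Ext$-algebras, whose twists
are convolutions of arbitrarily long complexes and are not powers of spherical
or $\PP$-twists along objects.
\end{abstract}

\maketitle

\section{Introduction}
\label{section-introduction}

Let $X$ be a smooth complex projective variety and let $E$ be an object of its
derived category $D(X)$ with $E\otimes\omega_X\simeq E$. Whether one can twist
$D(X)$ along $E$ is a property of the DG algebra $\REnd(E)$. The spherical
twists of Seidel and Thomas \cite{ST01} come from the algebra $\CC[h]/h^2$, and
the $\PP$-twists of Huybrechts and Thomas \cite{HT06} come from
$\CC[h]/h^{n+1}$. Both have versions in families, which Anno and Logvinenko
brought together in their theory of $\PP^n$-functors \cite{AL19}. In algebra
there are many more twists: Grant \cite{Gra13} attached one to each periodic
symmetric algebra. To find out which of these exist in geometry, one needs to
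know which Calabi--Yau algebras have the form $\REnd(E)$. We show that, up to a
regrading and a parity condition, all the positively graded ones do.

The paper contains the following results.
\begin{enumerate}
\item \emph{The realisation theorem (\S\ref{section-realisation}):} Every even
weighted Calabi--Yau algebra is, after a regrading, the derived endomorphism
algebra of a compactly supported object on a smooth variety with trivial
canonical bundle.
\item \emph{Twists (\S\ref{section-twists}):} Every periodic twist of such an
algebra is realised on a smooth projective variety.
\item \emph{$\PP^n[k]$-objects (\S\ref{section-Pnk}):} We determine all pairs
$(n,k)$ for which these exist on a projective Calabi--Yau manifold.
\item \emph{Long twists (\S\ref{section-long}):} We obtain infinitely many new
kinds of twists along rigid objects.
\end{enumerate}

We first recall what is known. Orlov proved that every finite-dimensional DG
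algebra is $\REnd(P)$ for an object $P$ on some smooth projective variety $Y$
\cite{Orl16}, \cite{Orl20}; see also \cite{RS19}. His $Y$ is a tower of
projective bundles of large dimension, and its Serre functor does not preserve
$P$ up to a shift. Thus a symmetric form on the algebra is unrelated to Serre
duality, and no twist results. One obtains a Calabi--Yau object by pushing $P$
forward to $\Tot(\omega_Y)$. By Segal \cite[Theorem 4.2]{Seg08}, see also
\cite{Bal08}, this replaces $A=\REnd(P)$ by the trivial extension
$A\oplus A^*[-\dim Y-1]$. Already $\CC[h]/h^4$ is not a trivial extension.
Torsors under $\omega_Y$ give the deformed Calabi--Yau completions of Keller
\cite{Kel11}, as shown by Kinjo and Masuda \cite{KM21}. Ferrari \cite{Fer03}
used threefolds of this kind to construct rational curves with prescribed
superpotentials of a special form.

A \emph{weighted Calabi--Yau algebra of dimension $d$ and weight $s$} is a
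finite-dimensional cyclic $A_\infty$-algebra with an additional grading
$\Lambda=\Lambda_0\oplus\dots\oplus\Lambda_s$. Here $\Lambda_0$ is spanned by
orthogonal idempotents $e_i$, and the pairing has degree $d$ and weight $s$
(Definition \ref{defn-cy}). It is \emph{even} if each $e_i\Lambda e_i$ has even
dimension, which is automatic when $d$ or $s$ is odd. For even $k$, the
\emph{regrading} $\Lambda\rg{k}$ is obtained by raising the cohomological
degrees in $\Lambda_j$ by $kj$. For example, an ordinary graded symmetric
algebra has $d=0$, and regrading multiplies its degrees by $k$.

\begin{theorem*}[Theorem \ref{theorem-main}]
Let $\Lambda$ be an even weighted Calabi--Yau algebra of dimension $d$ and
weight $s$. For every sufficiently large even $k$ there is a smooth
quasi-projective variety $X$ of dimension $d+ks$ with $\omega_X\simeq\OO_X$,
and a compactly supported $E\in D(X)$, such that
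$$\REnd(E)\simeq\Lambda\rg{k}.$$
\end{theorem*}

Passing to a compactification of $X$ we obtain:

\begin{theorem*}[Theorem \ref{theorem-twists}]
If moreover $\Lambda$ is periodic, then there is a smooth projective variety
$\bar X$, an object $E\in D(\bar X)$ with $\REnd(E)\simeq\Lambda\rg{k}$, and an
autoequivalence of $D(\bar X)$ which is the periodicity functor on the thick
subcategory generated by $E$ and the identity on $E^\perp$.
\end{theorem*}

Our first family of examples has one generator. Following Krug \cite{Kru18}, a
\emph{$\PP^n[k]$-object} is an object $E$ with $E\otimes\omega_X\simeq E$ and
$\Ext^*(E,E)\simeq\CC[h]/h^{n+1}$, where $\deg h=k$. It is a $\PP^n$-functor
from the derived category of a point. Krug constructed line bundles of this
type for $n\le3$ and even $k$, starting from Enriques varieties of index $n+1$.
For general $n$ there are examples on quotient stacks \cite{Kru18},
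\cite{HK19}, and some examples with $k=1$ appear in \cite{Add16}.

\begin{theorem*}[Theorem \ref{theorem-Pnk}]
A $\PP^n[k]$-object exists on some smooth projective variety $X$ with
$\omega_X\simeq\OO_X$ if and only if $k(n+1)$ is even. It can then be taken to
be a vector bundle, with $H^i(\OO_X)=0$ for $0<i<\dim X$.
\end{theorem*}

This contrasts with Adams' theorem, by which a truncated polynomial ring with
$n\geq2$ is the integral cohomology of a space only if $k\in\{2,4,8\}$.

Our second family has two generators. Write $F=(-)\otimes_\CC E$ and
$R=\RHom(E,-)$. Omitting shifts, the spherical twist is the convolution of
$FR\to\id$ and the $\PP$-twist is that of $FR\to FR\to\id$. Further twists are
known along flopping curves, and are built from their deformations
\cite{Tod07}, \cite{DW16}. The objects below have no deformations.

\begin{theorem*}[Theorem \ref{theorem-long}]
Let $a\geq3$ be odd, let $q$ be a primitive $a$-th root of unity, and let $k$
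be large and even. There is an object $E$ on a smooth projective variety with
$$\Ext^*(E,E)\simeq\CC\langle x,y\rangle/(yx-qxy,\;x^a-y^{a+1}),
\qquad\deg x=(a+1)k,\quad\deg y=ak,$$
and an autoequivalence which is a convolution of a complex of $2a+1$ terms
$$FR\to FR^{\oplus2}\to\dots\to FR^{\oplus2}\to FR\to\id.$$
It is not a power of the twist along any spherical or $\PP^n[l]$-object.
\end{theorem*}

The main difficulty in the realisation theorem is that Serre duality prescribes
the dimension of $X$, while Orlov's construction needs many dimensions. We
write $\Lambda$ as a square-zero extension of its lower half $A$ by $A^*[-d]$,
classified by a cyclic cocycle $\kappa$. We look for $X$ as an
$\omega_Y$-torsor over a variety $Y$ of dimension $d-1$. Thus we need an object
on $Y$ with endomorphism algebra $A$, and a class in $H^1(\omega_Y)$ which
induces $\kappa$. We first induce $\kappa$ from a volume form, using the Euler
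derivation of $A$. We then cut the endomorphism algebra down to $A$ by gluing,
which makes the dimension too large. Finally, we remove the excess. Spinor
bundles on quadrics let us perform the regrading geometrically, so that $d$ and
$\dim Y$ grow by the same amount. One version of this construction also
provides a divisor to which we can restrict without changing the endomorphism
algebra. Each use of it lowers the excess by one.

We leave three questions open.

\emph{Parity:} Our method produces only even algebras. Theorem
\ref{theorem-Pnk} with $n$ even shows that the condition is not necessary. We
do not know whether it can be dropped in general.

\emph{Regrading:} Some regrading is necessary, as $d$ may be zero or negative.
We do not know the optimal bound on $k$, nor whether the weights can be
dispensed with when $d$ is large.

\emph{Compactness:} The canonical bundle of $\bar X$ is trivial near the
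support of $E$. We do not know when $\bar X$ itself can be taken to be
Calabi--Yau, as it is in Theorem \ref{theorem-Pnk}.

The paper is arranged as follows. In \S\ref{section-preliminaries} we treat
weighted algebras, traces, and an equivariant form of Orlov's theorem. In
\S\ref{section-regrading} we construct the geometric regradings. We prove the
realisation theorem in \S\ref{section-realisation} and apply it to twists in
\S\ref{section-twists}. The examples are in \S\ref{section-examples}.

\section{Preliminaries}
\label{section-preliminaries}

We work over $\CC$. We write $D(Y)$ for the bounded derived category of
coherent sheaves with its standard DG enhancement. All functors are derived.
Auxiliary smooth varieties have pure dimension, but may be disconnected. We
write $\TT$ for $\mathbb{G}_m$.

\subsection{Weighted Calabi--Yau algebras}
\label{section-weighted}

A \emph{weighted} complex is a complex $V=\bigoplus_jV_j$ of representations of
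$\TT$. The weight $j$ contributes no signs. For even $k$ we set
$V\rg{k}=\bigoplus_jV_j[-kj]$. This is a symmetric monoidal autoequivalence, so
it applies to weighted algebras, bimodules, and their Hochschild complexes.

\begin{defn}
\label{defn-cy}
Let $d\in\mathbb{Z}$ and $s\geq2$. A \emph{weighted Calabi--Yau algebra of
dimension $d$ and weight $s$} is a finite-dimensional minimal
$A_\infty$-algebra $\Lambda=\Lambda_0\oplus\dots\oplus\Lambda_s$ whose
operations $m_i$ preserve the weight, and such that:
\begin{enumerate}
\item $\Lambda_0=\prod_i\CC e_i$ lies in degree $0$, and $\Lambda$ is a
strictly unital $A_\infty$-algebra over $\Lambda_0$. The algebra
$(\Lambda,m_2)$ has no nontrivial central idempotents.
\item There is a nondegenerate graded symmetric form $\langle-,-\rangle$ which
pairs $\Lambda^p_j$ with $\Lambda^{d-p}_{s-j}$, and for which the expressions
$\langle m_i(u_1,\dots,u_i),u_0\rangle$ are cyclically invariant, with the
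usual signs.
\end{enumerate}
We call $\Lambda$ \emph{even} if $\dim e_i\Lambda e_i$ is even for all $i$.
\end{defn}

The regrading $\Lambda\rg{k}$ has dimension $d+ks$ and weight $s$.

Let $A$ be a DG algebra and let $\Omega_A$ be the kernel of $A\otimes A\to A$.
Square-zero extensions of $A$ by a bimodule $M$ are classified by
$\Ext^1_{A^e}(\Omega_A,M)$, and there is an exact sequence
\begin{equation}
\label{eqn-square-zero}
H^1(M)\to\Ext^1_{A^e}(\Omega_A,M)\to\HH^2(A,M).
\end{equation}
We call the image of an extension in $\HH^2(A,M)$ its \emph{class}. If
$H^1(M)=0$, the class determines the extension. Multiplying the class by a
nonzero scalar does not change the quasi-isomorphism type of the algebra.

The groups $\HH^\bullet(A,A^*)$ are dual to $\HH_\bullet(A)$. A \emph{trace} is
a chain map $\kappa\colon A\to\CC[2-d]$ which vanishes on graded commutators.
It is a cyclic cocycle, and defines a class $[\kappa]\in\HH^2(A,A^*[-d])$. The
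following splitting is of the kind used in the theory of superpotentials
\cite{Kel11}, \cite{VdB15}.

\begin{lemma}
\label{lemma-half}
Let $\Lambda$ be an even weighted Calabi--Yau algebra. There is a
finite-dimensional weighted DG algebra
$A=\Lambda_0\oplus A_1\oplus\dots\oplus A_s$, with $A_j$ acyclic for $j>s/2$,
and a trace $\kappa\colon A\to\CC[2-d]$ vanishing outside $A_s$, such that
$\Lambda$ is a square-zero extension of $A$ by $A^*[-d]$ with class $[\kappa]$.
The same then holds for $\Lambda\rg{k}$, $A\rg{k}$ and $\kappa$, with $d+ks$ in
place of $d$.
\end{lemma}

\begin{proof}
The form pairs $e_i\Lambda^p_je_l$ with $e_l\Lambda^{d-p}_{s-j}e_i$. The only
pieces paired with themselves are the $e_i\Lambda^{d/2}_{s/2}e_i$. Their
dimensions have the parity of $\dim e_i\Lambda e_i$, so each is a sum of two
Lagrangian subspaces. Hence $\Lambda=U\oplus J$ for isotropic bigraded
$\Lambda_0$-bimodules $U\supset\Lambda_{<s/2}$ and $J\supset\Lambda_{>s/2}$.

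Consider an operation with an argument in $J$. If another argument has positive
weight, the value has weight greater than $s/2$. Otherwise the operation is
zero or the action of $\Lambda_0$. In both cases the value lies in $J$. An
operation with two arguments in $J$ vanishes by weight and strict unitality,
except possibly for $m_2(u,v)$ with $u,v\in J_{s/2}$. This vanishes as well,
since $\langle m_2(u,v),e_i\rangle=\pm\langle u,ve_i\rangle=0$.

Thus $J$ is a square-zero ideal and $U\simeq\Lambda/J$ is an
$A_\infty$-algebra. By cyclicity, the form identifies the bimodule $J$ with
$U^*[-d]$. The class of the extension is represented by the components
$U^{\otimes i}\to J$ of the $m_i$, that is, by the functional
$$(u_0,\dots,u_i)\mapsto\langle m_i(u_1,\dots,u_i),u_0\rangle$$
on the Hochschild complex of $U$. This is a cyclic cocycle of weight $s$.

Let $\tilde A$ be the cobar-bar resolution of $U$ over $\Lambda_0$. It is a
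tensor algebra on generators of positive weight, and is finite-dimensional in
each weight. In positive weights its cyclic complex maps quasi-isomorphically
to $\tilde A/[\tilde A,\tilde A]$, see \cite{FT87} or \cite[\S3.1]{Lod98}. So
our cocycle is cohomologous to a trace $\kappa$ on $\tilde A$ of weight $s$.
The ideal $\tilde A_{>s}$ is acyclic, and we take $A=\tilde A/\tilde A_{>s}$.
All the constructions respect weights, which gives the last assertion.
\end{proof}

\subsection{Traces}
\label{section-traces}

Let $Y$ be smooth of dimension $e$ and let $P\in D(Y)$ be supported on a closed
subset $W$. An \emph{action} of $A$ on $P$ is a morphism $A\to\REnd(P)$ in the
homotopy category of DG algebras. We call it \emph{full} if it is a
quasi-isomorphism. If $\TT$ acts on $Y$ and $P$ is equivariant, then $\REnd(P)$
is weighted. We then require actions to preserve weights.

For $\mathcal F\in D(Y)$, the supertrace
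$\sEnd(P)\otimes\mathcal F\to\mathcal F$ vanishes on graded commutators. So it
extends to the sheafified Hochschild complex, and for $\mathcal F=\OO_Y$ to the
sheafified cyclic complex, cf.~\cite{Kel98}. These complexes are acyclic
outside $W$. An action of $A$ therefore gives a map
$$\tr_P\colon\HH_\bullet\bigl(A,\RHom(P,P\otimes\mathcal F)\bigr)
\to H^\bullet_W(Y,\mathcal F).$$
It is natural in $\mathcal F$ and compatible with pullbacks and external
products. If $W$ is proper, we have the integration map
$\int\colon H^e_W(Y,\omega_Y)\to\CC$. The functional $\int\tr_P$ then defines
the Serre duality isomorphism of bimodules
$\RHom(P,P\otimes\omega_Y)\simeq\REnd(P)^*[-e]$.

For proper $W$ and $\tau\in H^i(Y,\omega_Y)$, define
$c(P,\tau)\in\HH^{i-e}(A,A^*)$ to be the functional
$$\HH_\bullet(A)\xrightarrow{\ \tr_P\ }H^\bullet_W(Y,\OO_Y)
\xrightarrow{\ \int\tau\cdot(-)\ }\CC.$$
It comes from a cyclic cohomology class. If the action is full, it is the
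bimodule map
$$A\xrightarrow{\ \tau\ }\RHom(P,P\otimes\omega_Y)[i]\simeq A^*[i-e].$$
The usual properties of integration give the following.
\begin{itemize}
\item[(T1)] Let $f\colon Y'\to Y$ be a proper map of degree $\delta$ between
smooth varieties of the same dimension, and let $\sigma\in H^0(\omega_Y)$. Then
$c(f^*P,f^*\sigma)=\delta\,c(P,\sigma)$.
\item[(T2)] Let $D\subset Y$ be a smooth divisor, and let
$\partial\colon H^0(\omega_D)\to H^1(\omega_Y)$ be the connecting map of the
residue sequence. Then $c(P,\partial\sigma)=\pm c(P|_D,\sigma)$.
\end{itemize}

\subsection{Equivariant gluing}
\label{section-gluing}

Start with a product of smooth quadrics, possibly a point, with the trivial
action of $\TT$. A \emph{tower} is a $\TT$-variety obtained from it by
successive projectivisations of equivariant vector bundles. A tower has a full
exceptional collection of equivariant objects, and its line bundles are
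exceptional. We need an equivariant and relative form of Orlov's theorem. The
proof follows the method of \cite{Orl16}, \cite{Orl20}, and uses the DG
Auslander construction of Kuznetsov and Lunts \cite{KL15}.

\begin{lemma}
\label{lemma-one-object}
Let $W$ be a tower and let $K\in D(W)$ be equivariant. There is a tower
$\pi\colon W'\to W$ and a shift $\mathcal L$ of an equivariant line bundle on
$W'$, such that $\pi_*\mathcal L\simeq K$ and $\RHom(\mathcal L,\pi^*(-))=0$.
\end{lemma}

\begin{proof}
Represent $K$ by a complex of equivariant vector bundles in degrees $[a,b]$.
Suppose $a<b$. Then $K$ is the fibre of the map
$\partial\colon K^{<b}\to K^b[1-b]$ given by the last differential. Let $\eta$
generate $H^1(\PP^1,\OO(-2))$, and let $K'\in D(W\times\PP^1)$ be the fibre of
$$\partial\boxtimes\eta\colon K^{<b}\boxtimes\OO\to K^b\boxtimes\OO(-2)[2-b].$$
Then $K'$ has Tor-amplitude in $[a,b-1]$ and its direct image is $K$. By
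induction we may assume that $K$ is a shift of a vector bundle $V$. Passing to
$V\boxtimes\OO\oplus\OO\boxtimes\OO(-1)^{\oplus2}$ on $W\times\PP^1$, we may
assume that $V$ has rank at least $2$. Take $W'=\PP(V)$, with
$\pi_*\OO(1)=V$, and let $\mathcal L$ be the corresponding shift of $\OO(1)$.
The last assertion holds since $\pi_*\OO(-1)=0$.
\end{proof}

\begin{prps}
\label{prps-gluing}
Let $A$ be a finite-dimensional non-negatively weighted DG algebra, with $A_0$
a product of copies of $\CC$. Let $A$ act on an equivariant object $P$ on a
tower $W$. Then there is a tower $\phi\colon Z\to W$ and an equivariant
$P_Z\in D(Z)$ with a full action of $A$, such that $\phi_*P_Z\simeq P$
compatibly with the actions.
\end{prps}

\begin{proof}
Let $\mathcal E$ be the sum of a full equivariant exceptional collection on
$W$. After twisting its members by characters, $\REnd(\mathcal E)$ has a
non-negatively weighted model $B$, and the $A$-$B$-bimodule
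$N=\RHom(\mathcal E,P)$ has cohomology in weights $[0,\ell)$ for some $\ell$.
We replace $N$ by its truncation to these weights. We also take $\ell$ so large
that $A_{\geq\ell}=0$.

Let $\Gamma$ be the weighted DG category with objects $0,\dots,\ell-1$ and
$$\Gamma(i,j)=A_{\geq j-i}/A_{\geq\ell-i},$$
composition being the product in $A$. Thus $\Gamma(0,0)=A$. Let $C_j$ be the
cone of the morphism $1\colon j+1\to j$, where the object $\ell$ is understood
to be zero. Then $\RHom(i,C_j)\simeq A_{j-i}$. So $\RHom(C_i,C_j)$ vanishes for
$j<i$, and is $A_0$ for $j=i$. Hence the summands of the $C_j$ cut out by the
idempotents of $A_0$ form a full exceptional collection in $\Perf(\Gamma)$.

Multiplication gives maps $\Gamma(i,j)\otimes N_{\geq i}\to N_{\geq j}$ of
$B$-modules. Let $\mathcal G$ be obtained from $\Gamma$ by adjoining an object
$\mathcal E$ with endomorphisms $B$, where
$\mathcal G(\mathcal E,j)=N_{\geq j}$ and $\mathcal G(j,\mathcal E)=0$. Then
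$\Perf(\mathcal G)$ is proper. It has a full exceptional collection which
begins with that of $\Perf(B)\simeq D(W)$.

We realise the remaining members of this collection one at a time. Suppose that
an initial segment has been embedded, compatibly with weights, in the derived
category of a tower over $W$. The next member defines a weighted module over
this segment with finite-dimensional cohomology. Such a module is perfect, so
it is represented by an equivariant object $K$. The object $\mathcal L$ of
Lemma \ref{lemma-one-object} is exceptional, has no morphisms to the pullback
of the segment, and defines the same module over it. So the embedding extends.

We obtain a tower $\phi\colon Z\to W$ and a fully faithful functor
$\Perf(\mathcal G)\to D(Z)$ which extends $\phi^*$. Let $P_Z$ be the image of
the object $0$. Then $\REnd(P_Z)\simeq A$, and
$\RHom(\mathcal E,\phi_*P_Z)\simeq N$ as a bimodule, as required.
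\end{proof}

\section{Geometric regrading}
\label{section-regrading}

\subsection{Regrading data}

\begin{defn}
A \emph{regrading datum of length $t$ and degree $k$} is a quadruple
$(G,L,S,h)$ which consists of:
\begin{enumerate}
\item a smooth quasi-projective variety $G$ of dimension $kt$, and a line
bundle $L$ with $\omega_G\simeq L^{-t}$;
\item a compactly supported $S\in D(G)$ and a class
$h\in\Ext^k(S,S\otimes L^{-1})$, such that $h^j$ is a basis of
$\Ext^*(S,S\otimes L^{-j})$ for $0\le j\le t$.
\end{enumerate}
\end{defn}

By the K\"unneth formula, the external product of two data of length $t$ is a
datum of length $t$. Its degree is the sum of their degrees.

\begin{lemma}
\label{lemma-spinor}
Let $Q$ be a smooth quadric of dimension $e\geq1$ and let $S$ be a spinor
bundle on it.
\begin{enumerate}
\item If $e=2t$, then $S$ and $L=\OO(2)$ form a regrading datum of length $t$
and degree $2$. Moreover, $\Ext^*(S,S(-i))=0$ for odd $i$ with $0<i<2t$.
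\item If $e$ is odd, then $S$ and $L=\OO(1)$ form a regrading datum of length
$e$ and degree $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following facts from \cite{Ott88} and \cite{Kap88}. For even $e$
there are two spinor bundles $S_\pm$, which are exceptional and mutually
orthogonal. For odd $e$ there is one, $S_+=S_-$, and it is exceptional. There
are exact sequences
$$0\to S_\pm\to\OO^{\oplus N}\to S_\mp(1)\to0,$$
and $\RHom(S_\pm,\OO(-i))=0$ for $1\le i\le e$. Hence composition with the
classes of these sequences gives isomorphisms
$$\Ext^*(S,S_\mp(1-i))\xrightarrow{\ \sim\ }\Ext^{*+1}(S,S_\pm(-i)),
\qquad1\le i\le e.$$
Both assertions follow by induction on $i$. The class $h$ is the product of the
two extension classes if $e$ is even, and the extension class if $e$ is odd.
\end{proof}

The next datum is the one which will allow us to lower the dimension.

\begin{lemma}
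\label{lemma-room}
Let $Q$ be a quadric of dimension $2s$ with a spinor bundle $S$. On
$\PP^s\times Q\times Q$ consider
$$N=\Omega_{\PP^s}(1)\boxtimes\OO(-2)\boxtimes\OO(-2),\qquad
L=\OO(1,0,0),\qquad M=\OO(0,1,-1).$$
Let $G_0=\Tot(N)$, and let $S_0$ be the direct image of
$\OO\boxtimes S\boxtimes S$ under the zero section. Then:
\begin{enumerate}
\item $G_0$, $L$ and $S_0$ form a regrading datum of length $s$ and degree $6$.
\item $N^\vee\otimes M$ is globally generated.
\item On $Q\times Q$ we have
$\RHom\bigl(S\boxtimes S,\;S(-2p-1)\boxtimes S(-2p+1)\bigr)=0$ for
$0\le p\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\dim G_0=6s$ and $\det N=\OO(-1,-2s,-2s)$, so
$\omega_{G_0}\simeq L^{-s}$. The Koszul resolution of the zero section gives
$$\RHom(S_0,S_0\otimes L^{-j})\simeq\bigoplus_{p=0}^s
R\Gamma\bigl(\PP^s,\Omega^p(p-j)\bigr)\otimes
\RHom(S,S(-2p))^{\otimes2}[-p],$$
and the composition is given by the cup and wedge products. For $0\le j\le s$,
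Bott's formula shows that only the term $p=j$ is nonzero. This term is
one-dimensional and lies in degree $6j$. It is spanned by the $j$-th power of
the generator for $j=1$, because this is so for $H^j(\Omega^j)$ and for
$\Ext^*(S,S(-2j))$. This proves (1). Assertion (2) holds as
$N^\vee\otimes M=T_{\PP^s}(-1)\boxtimes\OO(3)\boxtimes\OO(1)$. In (3), by Lemma
\ref{lemma-spinor}, the first K\"unneth factor vanishes for $p<s$ and the
second for $p>0$.
\end{proof}

\subsection{Regrading a variety}

Let $(G,L,S,h)$ be a datum of length $t$ and even degree $k$. Let
$G^\circ\to G$ be the $\TT$-torsor for which the character of weight $j$ has
the associated line bundle $L^{-j}$. For a smooth quasi-projective
$\TT$-variety $Y$ and an equivariant $P\in D(Y)$, put
$$Y_G=(Y\times G^\circ)/\TT,$$
and let $P_G\in D(Y_G)$ be the descent of $P\boxtimes S$. Thus $Y_G\to G$ is a
fibre bundle with fibre $Y$, and $\TT$ acts on it along the fibres. The
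construction commutes with equivariant pullbacks. We have
\begin{equation}
\label{eqn-segre}
\REnd(P_G)\simeq\bigoplus_j\REnd(P)_j\otimes\RHom(S,S\otimes L^{-j}).
\end{equation}
A cocycle representing $h$ defines a DG algebra map from the free algebra
$\CC[h]$ to $\bigoplus_j\RHom(S,S\otimes L^{-j})$. So an action on $P$ of a
non-negatively weighted DG algebra $A$ induces an action on $P_G$ of
$\bigoplus_jA_j\otimes h^j=A\rg{k}$.

\begin{lemma}[Regrading Lemma]
\label{lemma-regrading}
In this situation:
\begin{enumerate}
\item If the action on $P$ is full and $A_j$ is acyclic for $j>t$, then the
action on $P_G$ is full.
\item Let $P$ be compactly supported. Let $\sigma\in H^0(\omega_Y)$ have weight
$-t$, and suppose that $c(P,\sigma)=[\kappa]$ for a trace $\kappa$ vanishing
outside $A_t$. Then there is $\sigma_G\in H^0(\omega_{Y_G})$ with
$c(P_G,\sigma_G)=[\kappa]$.
\end{enumerate}
\end{lemma}

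\begin{proof}
Assertion (1) is immediate from \eqref{eqn-segre}. For (2), the form $\sigma$
gives a map $L^t\to\omega_{Y_G/G}$. As $\omega_G\simeq L^{-t}$, this is a top
form $\sigma_G$ on $Y_G$. Apply the product formula for traces to
$P\boxtimes S$ on $Y\times G^\circ$, take $\TT$-invariants, and integrate first
along the fibres. This shows that $c(P_G,\sigma_G)$ is the restriction to
$A\rg{k}\subset A\otimes\CC[h]$ of the external product of $c(P,\sigma)$ with
the functional
$$\textstyle\int\tr_S\colon\HH_\bullet(\CC[h])_t\to\CC[-kt].$$
The source has the basis $h^t$, $h^{t-1}dh$, in degrees $kt$ and $kt-1$. The
functional vanishes on the second element by degree. It is nonzero on the first
by Serre duality, as $h^t$ spans $\Ext^*(S,S\otimes\omega_G)$. After rescaling
$\sigma_G$, it is therefore the class of the trace $h^t\mapsto1$. The tensor
product of this trace with $\kappa$ restricts to $\kappa$ on $A\rg{k}$.
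\end{proof}

\section{The realisation theorem}
\label{section-realisation}

\begin{theorem}
\label{theorem-main}
Let $\Lambda$ be an even weighted Calabi--Yau algebra of dimension $d$ and
weight $s$. For every sufficiently large even $k$ there is a smooth connected
quasi-projective variety $X$ of dimension $d+ks$ with $\omega_X\simeq\OO_X$,
and a compactly supported $E\in D(X)$ with $\REnd(E)\simeq\Lambda\rg{k}$.
\end{theorem}

The four steps of the construction occupy
\S\ref{section-torsors}--\ref{section-dimension}, and we assemble them in
\S\ref{section-proof}.

\subsection{Torsors under the canonical bundle}
\label{section-torsors}

The following lemma is the counterpart, for a single compactly supported
object, of the description of torsors in \cite{KM21}. For $\tau=0$ it is
Segal's theorem \cite{Seg08}.

\begin{lemma}
\label{lemma-torsor}
Let $Y$ be smooth and quasi-projective of dimension $e-1$. Let
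$p\colon X\to Y$ be the $\omega_Y$-torsor with class $\tau\in H^1(\omega_Y)$.
Let $P\in D(Y)$ be compactly supported, and put $A=\REnd(P)$. Suppose that
$\tau\cdot\id_P$ vanishes in $\Ext^1(P,P\otimes\omega_Y)\simeq H^{e-2}(A)^*$.

Then $\omega_X\simeq\OO_X$, and there is a compactly supported $E\in D(X)$ such
that $\REnd(E)$ is a square-zero extension of $A$ by $A^*[-e]$ with class
$\pm c(P,\tau)$.
\end{lemma}

\begin{proof}
We have $T_{X/Y}\simeq p^*\omega_Y$, so $\omega_X$ is trivial. Let $\mathcal C$
be the Thom--Sullivan resolution of $\OO_Y$ for a finite affine cover. It is a
sheaf of commutative DG algebras. Represent $\tau$ by a closed section of
$\mathcal C^1\otimes\omega_Y$. Then $p_*\OO_X$ is quasi-isomorphic to the
algebra $\mathcal C\otimes\Sym\omega_Y^{-1}$ with the differential
$dy=\langle y,\tau\rangle$ for $y\in\omega_Y^{-1}$.

Represent $P$ by a bounded complex of vector bundles. We may take
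$A=\Gamma(\mathcal C\otimes\sEnd P)$, and we put
$$\mathcal N=\Gamma(\mathcal C\otimes\sEnd P\otimes\omega_Y)\simeq A^*[1-e].$$
By assumption $\tau\cdot\id_P=d\nu$ for some $\nu\in\mathcal N^0$. The algebra
$\Sym\omega_Y^{-1}$ is locally free on one generator $y$. Letting $y$ act by
$\langle y,\nu\rangle$ makes $\mathcal C\otimes P$ a DG module over our model
of $p_*\OO_X$. As $p$ is affine, this is an object $E$ on $X$ with
$p_*E\simeq P$. It has bounded coherent cohomology and proper support.

The object $E$ has the resolution
$$K=\bigl\{p^*(P\otimes\omega_Y^{-1})\xrightarrow{\ y-\nu\ }p^*P\bigr\}.$$
Let $A$ act diagonally on $K$, and let $\mathcal N$ act by maps from the left
term to the right one. Since $y$ is central, $A\oplus\mathcal N[-1]$ is a DG
subalgebra of the endomorphisms of $K$, with the differential $d\pm[\nu,-]$.
Composition with $K\to E$ identifies it with $\RHom(K,E)$, so it is a model of
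$\REnd(E)$. It is the square-zero extension defined by the derivation
$\pm[\nu,-]\colon A\to\mathcal N$.

In the Hochschild complex of $A$ with coefficients in $\mathcal N$, the
coboundary of $\nu$ is $d\nu\pm[\nu,-]$. So the class of the extension is, up
to a sign, that of the central cocycle $\tau\cdot\id_P$. This is $c(P,\tau)$.
\end{proof}

\subsection{Realising the trace}
\label{section-realising-trace}

From now on $A$ and $\kappa$ are as in Lemma \ref{lemma-half}.

\begin{prps}
\label{prps-trace}
For every sufficiently large even $k_1$ there are
\begin{itemize}
\item a tower $\bar D$ of dimension $d+k_1s-2$ and an invariant open subset
$D\subset\bar D$,
\item a top form $\sigma$ on $D$ of weight $-s$,
\item an equivariant $P'\in D(\bar D)$, supported in $D$, with an action of
$A\rg{k_1}$,
\end{itemize}
such that $c(P'|_D,\sigma)=[\kappa]$.
\end{prps}

\begin{proof}
Proposition \ref{prps-gluing}, with $W$ a point, gives a tower $Z_0$ and an
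object on it with a full action of $A$. Let $t=\lfloor s/2\rfloor$, and regrade
$Z_0$ by the product of $k_1/2$ quadrics of dimension $2t$. By Lemma
\ref{lemma-regrading}(1) we obtain a tower of dimension $\dim Z_0+k_1t$, and an
object on it with a full action of $B=A\rg{k_1}$. Put $m=d+k_1s-2$. Since
$t<s$, we have $\dim Z_0+k_1t\le m-1$ for large $k_1$. Taking the product with
a projective space, we obtain a tower $Y_0$ of dimension exactly $m-1$ and an
equivariant $P_0\in D(Y_0)$ with $\REnd(P_0)\simeq B$.

Let $D=\Tot(\omega_{Y_0})$, let $\bar D$ be its completion to a $\PP^1$-bundle,
and let $\sigma$ be the canonical volume form on $D$. Let $P'$ be the direct
image of $P_0$ under the zero section. The proof of Lemma \ref{lemma-torsor},
with $\tau=0$ and $\nu=0$, shows that $\REnd(P')$ is the trivial square-zero
extension $B\oplus I$, where $I=\RHom(P_0,P_0\otimes\omega_{Y_0})[-1]$. We
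twist the action of $\TT$ on the fibres of $D$ by a character, so that the part
of $I$ dual to $B_j$ has weight $s-j$. Then $\sigma$ has weight $-s$.

Consider the cyclic cohomology class $\int\sigma\cdot\tr_{P'}$ of $B\oplus I$.
It is homogeneous for the second torus which scales the fibres of $D$. So it
factors through the part of the cyclic complex which is linear in $I$. That
part is the Hochschild complex of $B$ with coefficients in $I$. Thus the class
is a bimodule map $I\to B^*[-m]$, and this map is a quasi-isomorphism by Serre
duality on $D$. It identifies $\REnd(P')$ with $B\oplus B^*[-m]$, and our class
with the trace $(b,\psi)\mapsto\psi(1)$.

Let $\epsilon$ be the Euler derivation of $B$, which is multiplication by $j$
on $B_j$. As $\kappa$ is a trace, $b\mapsto\kappa(b\,\cdot-)$ is a bimodule map
$B\to B^*[-m]$. Its composition with $\epsilon$ is a derivation. Hence
$$B\to B\oplus B^*[-m],\qquad
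b\mapsto\Bigl(b,\ \tfrac1s\,\kappa(\epsilon(b)\,\cdot-)\Bigr)$$
is a map of weighted DG algebras. We take it as the action on $P'$. The
pullback of the trace above is $\frac1s\,\kappa\circ\epsilon=\kappa$.
\end{proof}

\subsection{Making the action full}
\label{section-full}

\begin{prps}
\label{prps-full}
In the situation of Proposition \ref{prps-trace} there are an integer
$r\geq1$, a smooth projective $\TT$-variety $\YY$ over $\bar D\times\PP^1$, and
an equivariant $P\in D(\YY)$ with a full action of $A\rg{k_1}$, with the
following property. Over $\PP^1\setminus\{0\}$ the variety $\YY$ coincides with
$\bar D\times\PP^r\times\PP^1$, and $P$ with its action is the pullback of
$P'$.
\end{prps}

\begin{proof}
Apply Proposition \ref{prps-gluing} to $\bar D$ and $P'$. We obtain
$\phi\colon Z\to\bar D$ and $P_Z$. Choose an equivariant embedding
$Z\subset\PP^r$ with $r\geq1$. Together with $\phi$, it embeds $Z$ in
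$\bar D\times\PP^r\times\{0\}$. Let $\YY$ be the blowup of
$\bar D\times\PP^r\times\PP^1$ along $Z$, where $\TT$ acts trivially on
$\PP^1$. Let $g\colon\YY\to\bar D$ be the projection, let $j$ be the inclusion
of the exceptional divisor, and let $\rho$ be its projection to $Z$.

The centre has codimension at least $2$. By the blowup formula, $g^*$ and
$j_*\rho^*$ are fully faithful and $\RHom(j_*\rho^*(-),g^*(-))=0$. Hence the
composition of $j_*\rho^*$ with the left mutation through $g^*D(\bar D)$ is
fully faithful. As $g_*j_*\rho^*\simeq\phi_*$, this composition is
$$\Psi=\Cone\bigl(g^*\phi_*\to j_*\rho^*\bigr).$$
Put $P=\Psi(P_Z)[-1]$. Away from the exceptional divisor we have
$\Psi[-1]\simeq g^*\phi_*$, which gives the last assertion.
\end{proof}

\subsection{Lowering the dimension}
\label{section-dimension}

The dimension of $\YY$ exceeds by $r$ the one required in Lemma
\ref{lemma-torsor}. We now remove this excess.

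\begin{prps}
\label{prps-dimension}
Let $k=k_1+6r+2b$ with $b\geq0$. There is a smooth quasi-projective $Y$ of
dimension $d+ks-1$, a compactly supported $P_Y\in D(Y)$ with a full action of
$A\rg{k}$, and a class $\tau\in H^1(\omega_Y)$ with $c(P_Y,\tau)=[\kappa]$.
\end{prps}

\begin{proof}
Let $Q$ and $G_0$ be as in Lemma \ref{lemma-room}. The product
$G=G_0^r\times Q^b$ is a regrading datum of length $s$ and degree $6r+2b$. By
Lemma \ref{lemma-regrading}(1), the action of $A\rg{k}$ on the compactly
supported object $P_G\in D(\YY_G)$ is full. We have $\dim\YY_G=d+ks-1+r$.

The line bundle of the datum $G$ is pulled back from
$G'=(\PP^s)^r\times Q^b$. Let $\YY_{G'}\to G'$ be the associated bundle with
fibre $\YY$. It is projective, and we fix a very ample line bundle $H$ on it.
Then $\YY_G$ is the total space of $N_1\oplus\dots\oplus N_r$ over
$$\Sigma=\YY_{G'}\times(Q\times Q)^r.$$
Here and below $N_i$ and $M_i$ are the pullbacks of $N$ and $M$ from the $i$-th
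copy of $\PP^s\times Q\times Q$. The object $P_G$ is the direct image under the
zero section of an object of the form
$P_\Sigma=P''\boxtimes(S\boxtimes S)^{\boxtimes r}$, with
$P''\in D(\YY_{G'})$.

Put $H_i=H\otimes M_i$ and $V_i=H^0(\Sigma,N_i^\vee\otimes H_i)$. The elements
of $V_i$ are sections of $H_i$ on $\YY_G$ which are linear along the fibres of
$N_i$. Let $Y_1\subset\YY_G$ be the common zero scheme of general elements
$v_i\in V_i$, $1\le i\le r$.

\emph{Step 1: $Y_1$ has codimension $r$ and rational singularities.} Let
$\mathcal U\subset\YY_G\times\prod_iV_i$ be the universal zero scheme. By Lemma
\ref{lemma-room}(2), the evaluation map
$\Sigma\times\prod_iV_i\to\Tot(\bigoplus_iN_i^\vee\otimes H_i)$ is smooth. So
$\mathcal U$ is smooth over a locally trivial fibration over $\Sigma$, whose
fibre is the $r$-th power of the cone
$$\{c_1\xi_1+\dots+c_s\xi_s=0\}\subset\mathbb{A}^{2s}.$$
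As $s\geq2$, this cone has rational singularities. So $\mathcal U$ has
codimension $r$ and rational singularities. The same holds for a general fibre
of $\mathcal U\to\prod_iV_i$, by generic flatness and by generic smoothness
applied to a resolution of $\mathcal U$.

Over $\PP^1\setminus\{0\}$, the fibres of the proper map
$\YY_G\to\bar D_G\times\PP^1$ are copies of $\PP^r$ on which the $H_i$ are
ample. The $r$ sections $v_i$ have a common zero on each of them. Thus $Y_1$ is
nonempty and maps onto $\bar D_G\times\PP^1$.

\emph{Step 2: the action remains full.} Let $I\subset\{1,\dots,r\}$ be nonempty
and put $H_I=\bigotimes_{i\in I}H_i$. The complex
$\RHom(P_G,P_G\otimes H_I^{-1})$ is a sum of shifts of
$$\RHom_\Sigma\Bigl(P_\Sigma,\;P_\Sigma\otimes
\textstyle\bigotimes_i\wedge^{p_i}N_i\otimes H_I^{-1}\Bigr),
\qquad0\le p_i\le s.$$
For $i\in I$, the K\"unneth factor of this complex on the $i$-th copy of
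$Q\times Q$ is the one in Lemma \ref{lemma-room}(3), with $p=p_i$. So all these
complexes vanish. By the Koszul resolution of $\OO_{Y_1}$, the restriction
$\REnd(P_G)\to\REnd(P_G|_{Y_1})$ is a quasi-isomorphism. Let $Y_2\to Y_1$ be a
projective resolution, and let $P_2$ be the pullback of $P_G$ to $Y_2$. By Step
1, pullback from $Y_1$ is fully faithful on perfect complexes. Hence the action
of $A\rg{k}$ on $P_2$ is full. The support of $P_2$ is proper.

\emph{Step 3: the class $\tau$.} Let $\bar D_2$ be a general fibre of
$Y_2\to\PP^1$. It is a smooth divisor, and the map $f\colon\bar D_2\to\bar D_G$
is proper and surjective between varieties of the same dimension. Let
$\delta>0$ be its degree. By Proposition \ref{prps-full} we have
$P_2|_{\bar D_2}\simeq f^*P'_G$, compatibly with the actions. This object is
supported in $D_2=f^{-1}(D_G)$. So the closed set $\bar D_2\setminus D_2$ does
not meet the support of $P_2$.

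Let $Y$ be the complement of this set in $Y_2$, and let $P_Y=P_2|_Y$. Then
$P_Y$ is compactly supported, its action is full, and $D_2$ is a closed smooth
divisor in $Y$. Let $\sigma_G$ be the top form on $D_G$ given by Proposition
\ref{prps-trace} and Lemma \ref{lemma-regrading}(2). By (T2) and (T1),
$$c(P_Y,\partial f^*\sigma_G)=\pm c(f^*P'_G,f^*\sigma_G)
=\pm\delta\,c(P'_G,\sigma_G)=\pm\delta\,[\kappa].$$
We take $\tau=\pm\delta^{-1}\partial f^*\sigma_G$.
\end{proof}

\subsection{The end of the proof}
\label{section-proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
The cohomology of $A$ lies in weights at most $s/2$. So the cohomology of
$A\rg{k}$ lies in degrees at most $ks/2$ plus a constant. Choose $k_1$ as in
Proposition \ref{prps-trace}, and so large that for all even $k\geq k_1$
\begin{equation}
\label{eqn-vanishing}
H^p(A\rg{k})=0\qquad\text{for }p\geq d+ks-2.
\end{equation}
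Let $r$ be given by Proposition \ref{prps-full}. Let $k\geq k_1+6r$ be even,
and put $e=d+ks$. Take $Y$, $P_Y$ and $\tau$ from Proposition
\ref{prps-dimension}.

By \eqref{eqn-vanishing}, Lemma \ref{lemma-torsor} applies. It gives $X$ and
$E$ such that $\REnd(E)$ is a square-zero extension of $A\rg{k}$ by
$M=A\rg{k}^*[-e]$ with class $\pm[\kappa]$. By Lemma \ref{lemma-half}, the
algebra $\Lambda\rg{k}$ is such an extension with class $[\kappa]$. By
\eqref{eqn-vanishing} we have $H^1(M)=H^{e-1}(A\rg{k})^*=0$. Hence
$\REnd(E)\simeq\Lambda\rg{k}$ by \eqref{eqn-square-zero}.

Finally, $\Ext^*(E,E)$ has no nontrivial central idempotents. So $E$ is
supported on one connected component of $X$, and we discard the others.
\end{proof}

\section{Twists}
\label{section-twists}

The following is the DG form of Grant's definition \cite{Gra13}.

\begin{defn}
A DG algebra $\Lambda$ is \emph{periodic} if it is equipped with an exact
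triangle of bimodules
$$C\to\Lambda\to M\to C[1],$$
where $C$ is a nonzero perfect bimodule and $M$ is invertible. We call the
autoequivalence $(-)\otimes_\Lambda M$ of $\Perf(\Lambda)$ the
\emph{periodicity functor}. If $\Lambda$ is weighted, we require the triangle
to be weighted.
\end{defn}

An $A_\infty$-algebra is periodic if a DG model of it is. Regrading preserves
periodicity. The next result is proved by the usual spanning class argument,
as in \cite{HT06} and \cite{Gra13}.

\begin{prps}
\label{prps-twist}
Let $\bar X$ be a smooth projective variety and let $E\in D(\bar X)$ satisfy
$E\otimes\omega_{\bar X}\simeq E$. If $\Lambda=\REnd(E)$ is periodic, then
$$\Phi_E=\Cone\bigl(\RHom(E,-)\otimes_\Lambda C\otimes_\Lambda E\to\id\bigr)$$
is a Fourier--Mukai autoequivalence of $D(\bar X)$. It is the periodicity
functor on the thick subcategory $\langle E\rangle\simeq\Perf(\Lambda)$, and
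the identity on $E^\perp$.
\end{prps}

\begin{proof}
As $C$ is perfect, the kernel of the first functor lies in the thick
subcategory generated by $E^\vee\boxtimes E$. So $\Phi_E$ has a perfect kernel,
and hence both adjoints. Its restrictions to $\langle E\rangle$ and $E^\perp$
are as stated by construction. By Serre duality $E^\perp={}^\perp E$. Thus
$\{E\}\cup E^\perp$ is a spanning class on which $\Phi_E$ is fully faithful,
and $\Phi_E$ is fully faithful by \cite[Prop.~1.49]{Huy06}. Its image is
admissible and contains both $E$ and $E^\perp$. So the orthogonal to the image
is zero, and $\Phi_E$ is an equivalence.
\end{proof}

\begin{theorem}
\label{theorem-twists}
Let $\Lambda$ be a periodic even weighted Calabi--Yau algebra. For every
sufficiently large even $k$ there is a smooth projective variety $\bar X$ of
dimension $d+ks$, and an object $E\in D(\bar X)$ with
$E\otimes\omega_{\bar X}\simeq E$ and $\REnd(E)\simeq\Lambda\rg{k}$. The
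periodicity functor of $\langle E\rangle$ extends to an autoequivalence
$\Phi_E$ of $D(\bar X)$ which is the identity on $E^\perp$.
\end{theorem}

\begin{proof}
Let $\bar X$ be a smooth projective compactification of the variety $X$ of
Theorem \ref{theorem-main}, and extend $E$ by zero. The bundle
$\omega_{\bar X}$ is trivial on a neighbourhood of the support of $E$. So
Proposition \ref{prps-twist} applies.
\end{proof}

\section{Examples}
\label{section-examples}

\subsection{$\PP^n[k]$-objects}
\label{section-Pnk}

For algebras with one generator we need only Lemma \ref{lemma-spinor} and a
cyclic cover. The argument is modelled on Krug's construction in \cite{Kru18},
with quadrics and spinor bundles in place of Enriques varieties and their
structure sheaves.

\begin{theorem}
\label{theorem-Pnk}
Let $n,k\geq1$. A $\PP^n[k]$-object exists on some smooth projective variety
$X$ with $\omega_X\simeq\OO_X$ if and only if $k(n+1)$ is even. It can then be
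taken to be a vector bundle, with $H^i(\OO_X)=0$ for $0<i<\dim X$.
\end{theorem}

\begin{proof}
Suppose that such an object exists. The Serre trace is graded symmetric and is
nonzero on $h^n$. Comparing $h\cdot h^{n-1}$ with $h^{n-1}\cdot h$ gives
$(-1)^{k(n-1)}=1$.

Conversely, let $k(n+1)$ be even. Take $\lfloor k/2\rfloor$ quadrics of
dimension $2n$. If $k$ is odd, then $n$ is odd, and we also take one quadric of
dimension $n$. By Lemma \ref{lemma-spinor}, their product is a regrading datum
$(G,L,S,h)$ of length $n$ and degree $k$. Here $G$ is Fano, $L$ is very ample,
and $S$ is a vector bundle.

Let $f\colon X\to G$ be the cyclic cover of degree $n+1$ branched along a
smooth divisor in $|L^{n+1}|$. Then
$\omega_X\simeq f^*(\omega_G\otimes L^n)\simeq\OO_X$, and
$f_*\OO_X=\bigoplus_{j=0}^nL^{-j}$. The assertion on $H^i(\OO_X)$ follows from
Kodaira vanishing. Finally,
$$\Ext^*(f^*S,f^*S)\simeq\bigoplus_{j=0}^n\Ext^*(S,S\otimes L^{-j})
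=\bigoplus_{j=0}^n\CC h^j.$$
For $i+j\le n$, the multiplication $L^{-i}\otimes L^{-j}\to L^{-i-j}$ in
$f_*\OO_X$ is the natural one. So $h^j$ is the $j$-th power of $h$ in this
algebra, and $h^{n+1}=0$ by degree. Thus $f^*S$ is a $\PP^n[k]$-object.
\end{proof}

\subsection{Long twists}
\label{section-long}

Let $a\geq3$ be odd and let $q$ be a primitive $a$-th root of unity. Put
$$\Lambda=\CC\langle x,y\rangle/(yx-qxy,\;x^a-y^{a+1}),$$
in cohomological degree $0$, with $x$ of weight $a+1$ and $y$ of weight $a$.

\begin{lemma}
\label{lemma-long}
The algebra $\Lambda$ is a periodic even weighted Calabi--Yau algebra of
dimension $0$ and weight $a(2a+1)$. The bimodule $C$ can be taken to be a
complex of $2a$ free bimodules, of ranks $1,2,\dots,2,1$.
\end{lemma}

\begin{proof}
The element $z=y^a$ is central and $yz=x^a$. We have
$x^{a+1}=y^{a+1}x=qxy^{a+1}=qx^{a+1}$, so $x^{a+1}=xyz=0$. The rewriting rules
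$yx\to qxy$, $y^{a+1}\to x^a$, $x^{a+1}\to0$ are confluent. So the monomials
$x^jy^l$ with $0\le j,l\le a$ form a basis, and $N=\dim\Lambda=(a+1)^2$ is
even. These monomials have distinct weights. Since $q^a=1$, the coefficient of
$x^ay^a$ is a trace. It is nondegenerate, because
$x^jy^l\cdot x^{a-j}y^{a-l}\neq0$. It remains to prove periodicity.

Consider the maps of free right modules
$$\Lambda\xrightarrow{d_{2a-1}}\Lambda^2\xrightarrow{d_{2a-2}}\dots
\xrightarrow{\ d_2\ }\Lambda^2\xrightarrow{\ d_1\ }\Lambda,$$
where $d_1=(x\ \ y)$, $d_{2a-1}=(x\ \ {-y})^T$, and the others are
$$d_{2i}=\begin{pmatrix}q^iy&x^{a-i}\\-x^i&-z\end{pmatrix},\qquad
d_{2i+1}=\begin{pmatrix}xz&x^{a-i}\\-x^{i+1}&-y\end{pmatrix}.$$
The relations above show that consecutive maps compose to zero. As linear maps,
$d_1$ and $d_{2a-1}$ have rank $N-1$: the image of the first is the radical,
and the kernel of the second is the socle.

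The cokernel of $d_{2i+1}$ has generators $u,v$ with $uxz=vx^{i+1}$ and
$vy=ux^{a-i}$. Each relation lowers the degree in $y$. So the cokernel is
spanned by $uz$, the $vx^j$, and the $ux^jy^l$ with $l<a$. These are $N+1$
elements, so $d_{2i+1}$ has rank at least $N-1$.

The cokernel of $d_{2i}$ has generators $u,v$ with $q^iuy=vx^i$ and
$vz=ux^{a-i}$. It is spanned by the $N$ elements $ux^j$ and $vx^jy^l$ with
$l<a$. Moreover,
$$q^iux^a=q^iuyz=vx^iz=ux^a.$$
As $0<i<a$, this gives $ux^a=0$. So $d_{2i}$ has rank at least $N+1$.

The complex is therefore exact at each $\Lambda^2$. Its matrices have entries
in the radical. Hence it is the beginning of the minimal resolution of the
simple module $\CC$, and the $2a$-th syzygy of $\CC$ is $\CC$.

We conclude as in \cite{GSS03}. Let $C$ consist of the first $2a$ terms of the
minimal weighted bimodule resolution of $\Lambda$, and let $K$ be the next
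syzygy. Applying $\CC\otimes_\Lambda(-)$ to that resolution gives the minimal
resolution of $\CC$. So $C$ has the stated ranks and
$\CC\otimes_\Lambda K\simeq\CC$. The bimodule $K$ is free on each side. It
therefore has rank one on each side, and is invertible. Finally,
$\Cone(C\to\Lambda)\simeq K[2a]$.
\end{proof}

\begin{theorem}
\label{theorem-long}
For every sufficiently large even $k$ there is a smooth projective variety
$\bar X$ of dimension $ka(2a+1)$, and an object $E\in D(\bar X)$ with
$E\otimes\omega_{\bar X}\simeq E$ and $\REnd(E)\simeq\Lambda\rg{k}$. Its twist
$\Phi_E$ is an autoequivalence. Omitting shifts, it is a convolution of a
complex of $2a+1$ terms
$$FR\to FR^{\oplus2}\to\dots\to FR^{\oplus2}\to FR\to\id,
\qquad FR=\RHom(E,-)\otimes_\CC E.$$
It is not a power of the twist along any spherical or $\PP^n[l]$-object of
$D(\bar X)$.
\end{theorem}

\begin{proof}
All but the last assertion follow from Theorem \ref{theorem-twists} and Lemma
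\ref{lemma-long}. The generator of $K$ has some weight $w>0$, so
$\Phi_E(E)\simeq E[2a-kw]$. Thus $\Phi_E\not\simeq\id$ for large $k$.

Suppose that $\Phi_E$ is a nonzero power of the twist along a spherical or
$\PP^n[l]$-object $E'$. As $\dim\bar X>1$, we then have
$\Phi_E(E')\simeq E'[c]$ with $c\neq0$. For each $j>0$, the natural map
$E'\to\Phi_E^j(E')\simeq E'[jc]$ has its cone in $\langle E\rangle$. For large
$j$ this map is zero, so $E'\in\langle E\rangle$.

We have $\Hom(E,E)=\CC$, and $\Ext^i(E,E)=0$ for $i<0$ and for $i=1$. So
$\langle E\rangle$ has a bounded $t$-structure whose heart consists of the
direct sums of copies of $E$. Let $i\le j$ be the lowest and the highest
degrees in which $E'$ has cohomology for this $t$-structure. Then
$$\Hom(E',E'[i-j])\simeq\Hom(\mathcal H^j(E'),\mathcal H^i(E'))\neq0.$$
As $E'$ has no negative self-extensions, $i=j$. As $\Hom(E',E')=\CC$, the
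object $E'$ is a shift of $E$. This is impossible, since the algebra
$\Ext^*(E,E)$ is not generated by one element.
\end{proof}

\end{document}
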